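\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Mm}{\mathfrak M}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Jj}{\mathcal J}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\step}[2]{\smallskip\noindent\underline{Step #1.} {\it #2}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}
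\begin{document}

\title[Minimax rates in empirical Hodge theory]{Empirical Hodge Theory: Minimax Rates for Harmonic Forms and Spectra from Point Clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m$ points be drawn independently and uniformly from an unknown closed $C^s$-submanifold $M^n\subset\R^d$, where $s\ge3$ and $n\ge1$. We construct an empirical Hodge Laplacian whose kernel has dimension $b_k(M)$ outside an event of exponentially small probability. We recover the harmonic $k$-forms at the rate $m^{-s/n}$ in $L^p$, $p<\infty$, and at the rate $(\log m/m)^{s/n}$ uniformly. We recover each positive eigenvalue of the Hodge Laplacian at the rate
\[
m^{-\frac sn-\frac12}+m^{-\frac{2s-2}{n}-\frac{2s-2}{n+4s-4}}.
\]
These rates are optimal up to constants among all estimators: for harmonic forms in the degrees $1\le k\le n-1$, and for eigenvalues in every degree and dimension. Neither orientability nor connectedness is assumed. As an application, we recover the cohomology ring together with its harmonic structure constants.
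\end{abstract}

\keywords{Hodge Laplacian, harmonic form, minimax rate, bias correction, manifold learning}
\subjclass[2020]{Primary: 62R40; Secondary: 58A14, 58J50, 62C20}
\maketitle
\tableofcontents

\section{Introduction}

Since the work of Belkin and Niyogi \cite{BN}, graph Laplacians have been the usual way to read the spectrum of a submanifold off a point cloud. They act on functions, and Singer and Wu \cite{SW} extended the method to connection Laplacians. For differential forms of arbitrary degree, L\^e \cite{Le} recently built a Gaussian kernel operator with empirical curvature corrections and proved the following. Suppose that $M^n\subset\R^d$ is closed, connected, orientable and of class $C^4$, with $n\ge3$, and that $m$ points are sampled uniformly. Then, with probability tending to one, the operator has $b_k$ eigenvalues near zero, and their eigenspace approaches the harmonic space $\Hh^k(M)$ in a discrete $L^2$-norm. Each fixed eigenvalue converges as well.

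The proof in \cite{Le} uses compactness and gives no spectral rate; the error of the operator on a fixed smooth form is bounded there by $Cm^{-1/(4n)}$. Uniform convergence and the recovery of products are left open. In related work, Lerch, Wahl and Zamolodtchikov \cite{LWZ} bound the error of empirical Dirichlet forms. Lee and Maggs \cite{LM} obtain one-sided spectral bounds and convergence of harmonic $1$-forms on Vietoris--Rips complexes, and Peoples and Harlim \cite{PH} use local meshes for Laplacians on vector fields.

Minimax rates are known for scalar \emph{weighted} Laplacians \cite{GLV,CD}, where they are governed by the unknown sampling density. For the Hodge Laplacian the unknown is the manifold itself. Aamari and Levrard \cite{AL} reconstruct a $C^s$-submanifold within Hausdorff distance $C(\log m/m)^{s/n}$. Their estimator has been used for geodesic distances \cite{ABL}, and for the volume measure and scalar eigenvalues \cite{Di}.

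In this paper we find the best possible rates for the problem of \cite{Le}. We allow every dimension $n\ge1$ and every integer smoothness $s\ge3$. We do not assume that $M$ is connected or orientable, or that its volume is known. For harmonic forms we obtain the rates
\[
m^{-s/n}\quad\text{in }L^p,\ p<\infty,
\qquad\qquad
(\log m/m)^{s/n}\quad\text{in }C^0;
\]
see Theorem~\ref{thm:harm}. No estimator does better when $1\le k\le n-1$; see Theorem~\ref{thm:lowharm}.

Eigenvalues can be estimated more accurately than the manifold. For each positive eigenvalue, in each degree, the minimax rate is
\begin{equation}\label{eq:rate}
\varepsilon_m\coloneqq m^{-\frac sn-\frac12}+m^{-\frac{2s-2}{n}-\frac{2s-2}{n+4s-4}};
\end{equation}
see Theorems~\ref{thm:eig} and~\ref{thm:loweig}. The first term is at least the second exactly when
\begin{equation}\label{eq:elbow}
n^2\le2(s-2)(n+4s-4).
\end{equation}
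Under the $C^4$-hypothesis of \cite{Le}, the rate is therefore $m^{-4/n-1/2}$ for $n\le9$ and $m^{-6/n-6/(n+12)}$ for $n\ge10$. To our knowledge, \eqref{eq:rate} is new even for functions.

Our operator differs from that of \cite{Le}. It is the Hodge Laplacian of a reconstructed manifold $\wh M$, over which $M$ is the graph of a small normal field $r$. The two metrics differ by $-2\la B,r\ra+\la dr,dr\ra$, an identity familiar from surface finite elements \cite{HS}. Further sample points reveal values of $r$, and we use them to remove the bias.

Several ingredients are borrowed. The gain $m^{-1/2}$ from integrating a residual goes back to Bakhvalov \cite{Ba}, and the removal of logarithms by a local sampling scale follows \cite{KS}. Higher-order bias correction, including the hyperbolic truncation of cubic terms, comes from functional estimation \cite{BM,RLTV}; Chaubet and Divol \cite{CD} use bias correction for weighted Laplacians. Our treatment of $\la dr,dr\ra$ by close pairs, and the matching lower bound, are related to work on variance estimation under random design \cite{SGWH,DMRW,ArL}. An additional difficulty here is that the distribution of the design points depends on the unknown manifold.

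Section~\ref{sec:pre} introduces the model and the elliptic estimates. Section~\ref{sec:det} contains the deterministic perturbation theory. The estimators are constructed in Section~\ref{sec:emp}, and their optimality is proved in Section~\ref{sec:low}. Section~\ref{sec:fin} discusses the scope of the results. The reconstruction of $M$ and two probabilistic lemmas are deferred to Appendices~\ref{app:rec} and~\ref{app:prob}.

\section{Preliminaries}\label{sec:pre}

Fix integers $1\le n<d$ and $s\ge3$, and a number $L\ge1$.

\begin{definition}[\bf The model]
The class $\Mm$ consists of the closed $n$-dimensional submanifolds $M$ of the ball of radius $L$ in $\R^d$ with the following property. For each $x\in M$, take the product of the balls of radius $1/L$ in $T_xM$ and $T_x^\perp M$, centered at $x$. The part of $M$ in this product is the graph of a map on the first ball whose derivatives of orders $2,\dots,s$ are bounded by $L$ in $L^\infty$.
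\end{definition}

Every closed $C^s$-submanifold belongs to $\Mm$ when $L$ is large. We write $\Hh^k(M)$ for the space of harmonic $k$-forms, $b_k$ for its dimension, and $\lambda^k_1\le\lambda^k_2\le\cdots$ for the \emph{positive} eigenvalues of the Hodge Laplacian on $k$-forms.

Since $M$ is unknown, an estimator of $\Hh^k(M)$ is a space $\wh\Hh$ of bounded Borel $k$-forms on $\R^d$. If $\dim\wh\Hh=b_k$, its error is
\[
\err_p(\wh\Hh,M)\coloneqq\sup_{\omega\in\Hh^k(M),\ \|\omega\|_p\le1}\ \inf_{\wh\omega\in\wh\Hh}\big\|\wh\omega|_M-\omega\big\|_{L^p(M)}\le1,
\]
where $\wh\omega|_M$ is the pullback to $M$. Otherwise we set $\err_p=1$.

Constants $c,C>0$ may depend on $n,d,s,L$ and on the indices $k,j,p$ under discussion, but not on $M$ or on the sample size $m$, which is taken large. We write $X\lessapprox Y$ for $X\le C(\log m)^CY$, and set
\[
a=2s-2,\qquad h=m^{-1/n},\qquad h_*=(\log m/m)^{1/n},\qquad \eta=m^{-1/(n+2a)}.
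\]
Then $h/\eta$ is a positive power of $h$, and
\begin{equation}\label{eq:eta}
(m\eta^n)^{-1/2}=\eta^a,\qquad \varepsilon_m=h^sm^{-1/2}+h^a\eta^a.
\end{equation}
We fix an even $K\in C_c^\infty(\R^n)$, supported in the unit ball, with $\int KP=P(0)$ for all polynomials $P$ of degree at most $2s$. Put $K_t=t^{-n}K(\cdot/t)$.

Let $N$ be a smooth closed $n$-manifold with a fixed finite atlas. A family of metrics on $N$ is \emph{bounded} if the coefficients are uniformly positive definite and bounded in Lipschitz norm. We use two known facts.

First, if $e^{-t}g_0\le g\le e^tg_0$, then by Dodziuk \cite{Do}
\begin{equation}\label{eq:dod}
e^{-C(n)t}\le\lambda_j^k(g)/\lambda_j^k(g_0)\le e^{C(n)t}\qquad\text{for all }j,k.
\end{equation}
Second, $D=d+d^*$ is a first-order elliptic system with Lipschitz leading coefficients and bounded lower-order coefficients. The $L^p$-estimates for such systems \cite[Chapters 6, 7]{Mo} and the Sobolev inequality give, uniformly in a bounded family,
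\begin{align}
\|\alpha\|_{W^{1,p}}&\le C(\|D\alpha\|_p+\|\alpha\|_2),\qquad 2\le p<\infty,\label{eq:glob}\\
\|\alpha\|_{L^\infty(B_t)}&\le C\big(t\|D\alpha\|_{L^\infty(B_{2t})}+t^{-n/2}\|\alpha\|_{L^2(B_{2t})}\big)\label{eq:loc}
\end{align}
for concentric balls of radius $t\le c$. Hence normalized eigenforms with bounded eigenvalues are bounded in every $W^{1,p}$, and so in $C^{1/2}$. If the metrics are bounded in $C^2$, differentiating the equation shows that these eigenforms are bounded in $C^1$.

Let $E$ and $Z$ be the orthogonal projections onto exact and closed forms. Let $D^{-1}$ be the inverse of $D$, extended by zero on harmonic forms, and put
\[
G=D^{-1}E,\qquad \Kk=D^{-2}=GG^*+G^*G.
\]
Thus $G$ sends an exact form to its coexact primitive, and $\Kk$ is the Green operator. Note that $DE\alpha=d^*\alpha$.

\begin{lemma}[\bf Bounds for the Hodge decomposition]\label{lem:ell}
The following hold uniformly in a bounded family of smooth metrics.

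{\rm(a)} The operators $E,Z,G,G^*$ are bounded on $L^p$ for $1<p<\infty$. So is $(z-\Kk)^{-1}$ on $k$-forms, if $z$ is at distance at least $c$ from the spectrum of $\Kk$ in that degree.

{\rm(b)} Off the diagonal, the kernel of $E$ satisfies $|e(x,y)|\le C\dist(x,y)^{-n}$.
\end{lemma}

\begin{proof}
(a) By duality we may take $p\ge2$. By \eqref{eq:dod}, $D^{-1}$ is bounded on $L^2$, so by \eqref{eq:glob} it maps $L^p$ boundedly to $W^{1,p}$. This bounds $E=dD^{-1}$, $Z=I-d^*D^{-1}$, $G$ and $G^*=ED^{-1}$. Some power $\Kk^l$ maps $L^2$ to $L^p$, and
\[
(z-\Kk)^{-1}=\sum_{i<l}z^{-i-1}\Kk^i+z^{-l}\Kk^l(z-\Kk)^{-1}.
\]

(b) Put $t=c\dist(x,y)$. If $\alpha$ is supported in $B_{2t}(y)$, then $DE\alpha=0$ on $B_{2t}(x)$, so $|E\alpha(x)|\le Ct^{-n/2}\|\alpha\|_2$ by \eqref{eq:loc}. Thus $\|e(x,\cdot)\|_{L^2(B_{2t}(y))}\le Ct^{-n/2}$. Since $E$ is self-adjoint, its kernel is also annihilated by $D$ in the second variable. Apply \eqref{eq:loc} again.
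\end{proof}

\section{Perturbed Hodge Laplacians and their expansions}\label{sec:det}

In this section $g_0$ is a smooth metric from a bounded family, and $g=g_0+\gamma$ is a Lipschitz metric with $\|\gamma\|_\infty$ small. Unmarked operators and norms refer to $g_0$. The $L^2$-product of $g$ is $\la(I+\sigma)\alpha,\beta\ra$, where the endomorphism $\sigma=\sigma(\gamma)$ is a pointwise analytic function of $\gamma$ vanishing at $0$. In an orthonormal frame its linear part is
\begin{equation}\label{eq:sigma}
\sigma_1(\gamma)=\tfrac12\tr\gamma-\sum_{i,l}\gamma_{il}\,e_i^*\wedge i_{e_l}.
\end{equation}
The spaces of exact and closed forms do not depend on the metric. Solving the orthogonality conditions therefore gives the operators of $g$:
\begin{equation}\label{eq:ops}
\begin{gathered}
E_g=(I+E\sigma E)^{-1}E(I+\sigma),\qquad Z_g=(I+Z\sigma Z)^{-1}Z(I+\sigma),\\
G_g=(I-Z_g)GE_g,\qquad \Kk_g=G_gG_g^\dagger+G_g^\dagger G_g.
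\end{gathered}
\end{equation}
Here $G_g^\dagger=(I+\sigma)^{-1}G_g^*(I+\sigma)$. No derivative of $\gamma$ occurs in these formulas.

\begin{proposition}[\bf Perturbation of harmonic forms]\label{prop:harm}
Let $\omega_0$ be $g_0$-harmonic with $\|\omega_0\|_2=1$, and let $\omega_g$ be the cohomologous $g$-harmonic form. For $1\le p<\infty$ and $\|\gamma\|_\infty\le c$,
\begin{equation}\label{eq:hp}
\|\omega_g-\omega_0\|_p\le C\|\gamma\|_{\max(p,2)}.
\end{equation}
If in addition $\gamma$ and a symmetric tensor $\gamma'$ have Lipschitz norm at most $1$, then
\begin{equation}\label{eq:hinf}
\big\|\omega_g-\omega_0+E(\sigma_1(\gamma')\omega_0)\big\|_\infty\le C\big(\|\gamma\|_\infty^2+\|\gamma-\gamma'\|_\infty\big)^{7/8}.
\end{equation}
\end{proposition}

\begin{proof}
We have $\omega_g-\omega_0=-E_g\omega_0=-(I+E\sigma E)^{-1}E\sigma\omega_0$, and $\omega_0$ is bounded. Lemma~\ref{lem:ell}(a) and the Neumann series give \eqref{eq:hp}. They also bound the $L^p$-norm of the form in \eqref{eq:hinf} by $C(\|\gamma\|_\infty^2+\|\gamma-\gamma'\|_\infty)$. Each of its three terms is bounded in $W^{1,p}$ by \eqref{eq:glob}. Now use $\|\alpha\|_\infty\le C\|\alpha\|_p^{1-n/p}\|\alpha\|_{W^{1,p}}^{n/p}$ with $p=8n$.
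\end{proof}

We shall use \eqref{eq:hinf} together with the inequality $7a/8>s$, valid for $s\ge3$.

\begin{definition}[\bf Admissible forms]
A multilinear form $T$ on bounded tensor fields is \emph{admissible} if
\[
|T(\gamma_1,\dots,\gamma_i)|\le C_{p_1,\dots,p_i}\prod_l\|\gamma_l\|_{p_l}\qquad\text{whenever }\sum_l1/p_l<1.
\]
\end{definition}

By H\"older's inequality, admissibility is preserved when forms in separate variables are multiplied, and when pointwise products or averages are substituted for the arguments.

\begin{proposition}[\bf Expansion of a spectral cluster]\label{prop:eig}
Let $J$ be a set of consecutive indices such that the eigenvalues $\lambda_i^k(g_0)$, $i\in J$, are at most $C$ and at distance at least $c$ from the other $\lambda_i^k(g_0)$. There is a symmetric matrix $\Lambda(\gamma)$, analytic in $\gamma$ on an $L^\infty$-ball of fixed radius, whose eigenvalues are $\lambda_i^k(g)$, $i\in J$. Each entry has the form
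\[
\Phi_0+\int\la\psi,\gamma\ra\,d\vol+\Phi_2(\gamma,\gamma)+\Phi_3(\gamma,\gamma,\gamma)+O(\|\gamma\|_\infty^4).
\]
The forms $\Phi_2,\Phi_3$ are admissible. The tensor $\psi$ is a bounded linear combination of pointwise bilinear expressions in normalized eigenforms of $g_0$ with bounded eigenvalues.
\end{proposition}

\begin{proof}
Choose orthonormal eigenforms $\beta_i$, $i\in J$, and a contour at distance at least $c$ from the spectrum that encloses exactly the numbers $1/\lambda_i^k(g_0)$, $i\in J$. On $k$-forms put $P_g=\frac1{2\pi i}\oint(z-\Kk_g)^{-1}dz$, and set
\[
\mathsf A_{il}=\la(I+\sigma)P_g\beta_i,P_g\beta_l\ra,\qquad
\mathsf B_{il}=\la(I+\sigma)\Kk_gP_g\beta_i,P_g\beta_l\ra.
\]
For small $\gamma$ the forms $P_g\beta_i$ are a basis of the perturbed spectral subspace. By \eqref{eq:dod}, the matrix $\Lambda=\mathsf A^{1/2}\mathsf B^{-1}\mathsf A^{1/2}$ has the required eigenvalues.

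Expand $\sigma$ in its Taylor series, and expand the resolvent and the inverses in \eqref{eq:ops} in Neumann series. These series converge on $L^2$, uniformly for $\|\gamma\|_\infty\le c$. This gives analyticity and the remainder. Each Taylor coefficient of $\mathsf A$ or $\mathsf B$ is a finite sum of contour integrals of terms
\[
\la T_0\tau_1T_1\cdots\tau_qT_q\beta_i,\beta_l\ra.
\]
Here the $T$'s are products of operators from Lemma~\ref{lem:ell}(a), and the $\tau$'s are pointwise multilinear in the arguments. The $\beta_i$ are bounded, so these terms are admissible by H\"older's inequality. Hence the coefficients of $\Lambda$ are admissible. The $T$'s and their adjoints commute with the Laplacian. A first-order term therefore equals $\la\sigma_1(\gamma)\alpha,\alpha'\ra$ for eigenforms $\alpha,\alpha'$ of bounded norm and eigenvalue.
\end{proof}

\section{Empirical Hodge Laplacians and their convergence rates}\label{sec:emp}

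Dividing $m$ by four changes none of the rates. We therefore assume that we have four independent uniform samples $S^0,\dots,S^3$ of size $m$ from $M\in\Mm$. Whenever a construction below is undefined, the estimator is set to zero.

\subsection{The reconstructed manifold}
A tensor is \emph{smooth at scale $h$} if its coordinate derivatives of order $l$ are bounded by $C_lh^{-l}$ for all $l\ge0$.

\begin{proposition}[\bf Reconstruction]\label{prop:rec}
From $S^0$ one can construct a smooth submanifold $\wh M\subset\R^d$ with the properties below. It is an embedded copy of one of finitely many fixed manifolds, and inherits a fixed atlas from it.

{\rm(a)} With probability at least $1-Ce^{-cm}$, the nearest-point projection $\pi$ onto $\wh M$ restricts to a diffeomorphism $M\to\wh M$. We write its inverse as $y\mapsto y+r(y)$. The metric $g_0$ of $\wh M$ is uniformly positive and bounded in $C^2$. The second fundamental form $B$ of $\wh M$ is bounded in $C^1$. Both are smooth at scale $h$.

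{\rm(b)} On a smaller event $\Gg$, determined by $S^0$ and of probability at least $1-m^{-2s}$,
\begin{equation}\label{eq:r}
|r|\le Ch_*^s,\qquad|\partial r|\le Ch_*^{s-1},\qquad|\partial^lr|\le Cwh^{s-l}\quad(0\le l\le s).
\end{equation}
The function $w$ on $\wh M$ satisfies $1\le w\lessapprox1$ and $\E[1_\Gg\|w\|_p^p]\le C$ for each $p<\infty$.
\end{proposition}

The proof is in Appendix~\ref{app:rec}. The \emph{empirical Hodge Laplacian} $\wh\Delta^k$ is the Hodge Laplacian of $(\wh M,g_0)$. For a form $\alpha$ on $\wh M$, we regard $\pi^*\alpha$ as a form on a tube of fixed width, extended by zero to $\R^d$.

Since $r$ is normal to $\wh M$, the metric of $M$ pulls back to
\begin{equation}\label{eq:gamma}
g=g_0+\gamma,\qquad\gamma=\gamma'+\gamma'',\qquad\gamma'=-2\la B,r\ra,\qquad\gamma''=\la dr,dr\ra.
\end{equation}
Let $\mu_0$ be the normalized volume of $\wh M$. If $x$ is uniform on $M$, then $y=\pi(x)$ has $\mu_0$-density
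\begin{equation}\label{eq:dens}
\varpi=\varpi(\gamma)=\frac{\sqrt{\det(I+g_0^{-1}\gamma)}}{\int\sqrt{\det(I+g_0^{-1}\gamma)}\,d\mu_0}.
\end{equation}
This density is unknown, but the values $r(y)=x-y$ and $\gamma'(y)$ are observed.

\subsection{Recovering the harmonic forms and the cohomology ring}

\begin{theorem}[\bf Rates for harmonic forms]\label{thm:harm}
Let $M\in\Mm$ and $0\le k\le n$.
\begin{enumerate}
\item With probability at least $1-Ce^{-cm}$, we have $\dim\ker\wh\Delta^k=b_k$, and there is a unique isomorphism $U:\Hh^k(M)\to\ker\wh\Delta^k$ such that $\pi^*U\omega$ is cohomologous to $\omega$ on $M$.
\item For $1\le p<\infty$,
\[
\E\Big[1_\Gg\sup_{\|\omega\|_2\le1}\|\pi^*U\omega-\omega\|_{L^p(M)}\Big]\le Cm^{-s/n}.
\]
\item The sample determines a linear map $Y:\ker\wh\Delta^k\to\Omega^k(\wh M)$ such that, with probability at least $1-Cm^{-2s}$,
\[
\sup_{\|\omega\|_2\le1}\|\pi^*(I-Y)U\omega-\omega\|_{C^0(M)}\le C(\log m/m)^{s/n}.
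\]
\end{enumerate}
In particular, there are estimators with $\E\err_p\le Cm^{-s/n}$ for $p<\infty$ and with $\E\err_\infty\le C(\log m/m)^{s/n}$.
\end{theorem}

\begin{proof}
Assertion (1) follows from Proposition~\ref{prop:rec}(a) and the Hodge theorem. After identifying $M$ with $\wh M$, the map $U^{-1}$ is $\omega_0\mapsto\omega_g$. On $\Gg$ we have $\|\gamma\|_p\le Ch^s\|w\|_p+Ch_*^a$, and $a>s$. So (2) follows from \eqref{eq:hp}.

For (3), condition on $S^0\in\Gg$. Let $\omega_0$ belong to an orthonormal basis of $\ker\wh\Delta^k$, and put $\theta=\sigma_1(\gamma')\omega_0$. By \eqref{eq:r} and \eqref{eq:hinf},
\[
|\theta|\le Ch_*^s,\qquad|\partial\theta|\le Ch_*^{s-1},\qquad\|\omega_g-\omega_0+E\theta\|_\infty\le Ch_*^s.
\]
It remains to estimate $E\theta$ uniformly within $Ch_*^s$.

For $x\in\wh M$ choose a cutoff $\chi_x$ equal to $1$ on $B_{h_*}(x)$, supported in $B_{2h_*}(x)$, with gradient $O(1/h_*)$. Since $DE=d^*$ and $E$ is an orthogonal projection, \eqref{eq:loc} gives $|E(\chi_x\theta)(x)|\le Ch_*^s$. With $\pi(S^1)=\{y_1,\dots,y_m\}$, put
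\[
Y_x=\frac{\vol\wh M}m\sum_{i}(1-\chi_x(y_i))\,e(x,y_i)\,\theta(y_i).
\]
By Lemma~\ref{lem:ell}(b) and $|\varpi-1|\le Ch_*^s$, the mean of $Y_x$ differs from $E((1-\chi_x)\theta)(x)$ by $O(h_*^{2s}\log m)$. The summands are bounded by $Ch_*^{s-n}$ and have second moment at most $Ch_*^{2s-n}$. As $mh_*^n=\log m$, Bernstein's inequality gives
\[
|Y_x-E\theta(x)|\le Ch_*^s
\]
with probability at least $1-m^{-4s}$.

Take a union bound over an $h_*^{2s}$-net with at most $Cm^{2s}$ points. Regard the values $Y_x$ on the net as constant forms on $\R^d$, and patch them by a partition of unity at the scale of the net. This defines $Y\omega_0$. Since $E\theta$ is bounded in $C^{1/2}$ by \eqref{eq:glob}, we get $\|Y\omega_0-E\theta\|_\infty\le Ch_*^s$.
\end{proof}

\begin{corollary}[\bf The cohomology ring]\label{cor:ring}
Multiply harmonic forms by taking the harmonic part of their wedge product. With probability at least $1-Ce^{-cm}$, the map $U$ is an isomorphism of graded rings. On $\Gg$, the structure constants
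\[
\int_M\la\omega_1\wedge\omega_2,\omega_3\ra\,d\vol
\qquad\text{and}\qquad
\int_{\wh M}\la U\omega_1\wedge U\omega_2,U\omega_3\ra\,d\vol
\]
differ by $O(m^{-s/n})$ in mean, uniformly over harmonic forms of unit $L^2$-norm.
\end{corollary}

\begin{proof}
The map $U$ is induced by a diffeomorphism. The estimate follows from \eqref{eq:hp}, the boundedness of harmonic forms, and $\E[1_\Gg\|\gamma\|_2]\le Ch^s$.
\end{proof}

\subsection{Recovering the spectrum}
By \eqref{eq:dod} and \eqref{eq:r}, the eigenvalues of $\wh\Delta^k$ have relative error $O(h_*^s)$ on $\Gg$. We improve on this by estimating the terms of Proposition~\ref{prop:eig}. The following variance bound is proved in Appendix~\ref{app:prob}. A field $X$ acts on test fields by $X[\psi]=\int\la\psi,X\ra\,d\mu_0$.

\begin{lemma}[\bf Variance of a multilinear statistic]\label{lem:var}
Let $T$ be an admissible form of degree $i\in\{2,3\}$, and let $X_1,\dots,X_i$ be independent. Suppose that $X_1$ is a random linear functional on $L^2$-fields, and that $X_2,\dots,X_i$ are random smooth fields with deterministic bounds on each derivative. Suppose that, for numbers $A_l>0$ and $q_l\ge1$,
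\begin{gather*}
\|\E X_l\|_\infty\le A_l,\qquad\Var X_l[\psi]\le A_l^2q_l^2m^{-1}\|\psi\|_2^2\qquad(l\ge1),\\
\sup_y\E|X_l(y)|^2\le A_l^2q_l^2\qquad(l\ge2).
\end{gather*}
Define $T(X_1,\dots,X_i)$ by applying $X_1$ to the $L^2$-density of $T(\cdot,X_2,\dots,X_i)$. This statistic has mean $T(\E X_1,\dots,\E X_i)$ and standard deviation at most $Cm^{-1/2}\prod_lA_lq_l$.
\end{lemma}

\begin{theorem}[\bf Rates for eigenvalues]\label{thm:eig}
For all $0\le k\le n$ and $j\ge1$ there is an estimator $\wh\lambda_j^k$ with
\[
\sup_{M\in\Mm}\E\big|\wh\lambda_j^k-\lambda_j^k(M)\big|\le C\varepsilon_m.
\]
No simplicity or spectral gap is assumed.
\end{theorem}

\begin{proof}
Condition on $S^0\in\Gg$. By \eqref{eq:dod}, $\lambda_j^k(g_0)\le C$, and $\lambda_i^k(g_0)\to\infty$ uniformly as $i\to\infty$. So there is a gap of size at least $c$ after some index $j'$ with $j\le j'\le C$. Apply Proposition~\ref{prop:eig} with $J=\{1,\dots,j'\}$.

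We shall estimate each entry $\Phi$ of $\Lambda(\gamma)$ with conditional mean error at most $C\|w\|_4^2\varepsilon_m$. Let $\wh\lambda_j^k$ be the $j$-th eigenvalue of the resulting symmetric matrix, truncated to a fixed interval containing $\lambda_j^k(\Mm)$. The theorem then follows from Weyl's inequality and Proposition~\ref{prop:rec}(b), since $m^{-2s}\le\varepsilon_m$.

\step1{Absorbing the unknown density.}
Put $u=\varpi\gamma'$ and $v=\varpi^2\gamma''$. By \eqref{eq:r}--\eqref{eq:dens},
\begin{equation}\label{eq:uv}
|\partial^lu|+|\partial^l(\varpi-1)|\lessapprox h^{s-l}\quad(0\le l\le s-1),\qquad|v|\lessapprox h^a.
\end{equation}
The tensor $\gamma$ solves
\[
\gamma=u/\varpi(\gamma)+v/\varpi(\gamma)^2.
\]
With $\delta=\|u\|_\infty+\|v\|_\infty$, the right side has Lipschitz constant $O(\delta)$ in $\gamma$ on a small $L^\infty$-ball. Three iterations from $0$, followed by Taylor expansion, give
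\[
\gamma=u+v+\Gamma_2+\Gamma_3+O(\delta^4).
\]
Here $\Gamma_i$ is a known homogeneous polynomial of degree $i$ in $(u,v)$, built from pointwise products and averages. Substitute this into Proposition~\ref{prop:eig}. The quantities $\|v\|_\infty^2$, $\|u\|_\infty^2\|v\|_\infty$ and $\delta^4$ are all $\lessapprox h^{2a}$. Therefore
\begin{equation}\label{eq:five}
\Phi=\Phi_0+u[\psi]+v[\psi]+Q(u,u)+R(v,u)+T(u,u,u)+o(h^a\eta^a).
\end{equation}
The number $\Phi_0$, the tensor $\psi$ and the admissible forms $Q,R,T$ are determined by $\wh M$, and we take $Q$ symmetric. The eigenforms that enter $\psi$ are bounded, and $g_0$ is smooth at scale $h$. Interior regularity on balls of radius $h$ shows that $\psi$ is smooth at scale $h$.

\step2{The basic statistics.}
Let $\{\chi_\alpha\}$ be a fixed partition of unity for the atlas. For $0<t\le1$ put $u_t=\sum_\alpha\chi_\alpha(K_{th}*u)$, with convolution in the chart $\alpha$. For a projected sample $\{y_i\}$ put
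\[
\wh u[\phi]=\frac1m\sum_i\la\phi(y_i),\gamma'(y_i)\ra,
\]
and let $\wh u_t$ be the field obtained by applying the same smoothing to $\wh u$. A superscript will indicate which of $S^1,S^2,S^3$ is used. Then $\E\wh u=u$ and $\E\wh u_t=u_t$. Taylor's formula, \eqref{eq:uv} and $mh^n=1$ give
\begin{equation}\label{eq:uhat}
\begin{gathered}
\|u_t-u\|_\infty\lessapprox h^st^{s-1},\qquad\E|\wh u_t(y)|^2\lessapprox h^{2s}t^{-n},\\
\Var\wh u[\phi]+\Var\wh u_t[\phi]\lessapprox h^{2s}m^{-1}\|\phi\|_2^2.
\end{gathered}
\end{equation}

Next let $\{y_i\}=\pi(S^1)$ and $\{y_l'\}=\pi(S^2)$. Let $p_\alpha$ be the coordinate density of $\mu_0$. Define $\wh v_t[\phi]=m^{-2}\sum_{i,l}H(y_i,y_l')$, where
\[
H(y,y')=\sum_\alpha\frac{\chi_\alpha(y)}{2p_\alpha(y')}\,\big\la\phi(y),\partial^2K_{th}(y'-y)\big\ra\,|r(y')-r(y)|^2.
\]
The Hessian is taken in the chart $\alpha$ and regarded as a tensor at $y$. The mean of $\wh v_t$ is the field
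\[
v_t(y)=\frac12\sum_\alpha\chi_\alpha(y)\varpi(y)\int\partial^2K_{th}(z)\,\varpi(y+z)|r(y+z)-r(y)|^2\,dz.
\]
For $|z|\le h$, the function $\varpi(y+z)|r(y+z)-r(y)|^2$ is a polynomial of degree at most $s$, up to an error $\lessapprox h^{2s}(|z|/h)^{s+1}$. The quadratic part of this polynomial is $\varpi(y)\gamma''_y(z,z)$. The moment conditions on $K$ yield
\begin{equation}\label{eq:vbias}
\|v_t-v\|_\infty\lessapprox h^at^{s-1}.
\end{equation}

The variance of $\wh v_t[\phi]$ is at most
\[
m^{-1}\E\big(\E[H\mid y]^2\big)+m^{-1}\E\big(\E[H\mid y']^2\big)+m^{-2}\E H^2.
\]
For either variable fixed, $H$ is supported in a set of measure $O((th)^n)=O(1/m)$. By Cauchy--Schwarz the variance is therefore at most $Cm^{-2}\E H^2$. We bound the increments of $r$ either by $|z|\|\partial r\|_\infty$, or in $L^4$ by $C|z|\|\partial r\|_4$. This gives, respectively,
\begin{equation}\label{eq:vvar}
\Var\wh v_t[\phi]\lessapprox\frac{h^{2a}}{mt^n}\|\phi\|_2^2,\qquad
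\Var\wh v_t[\phi]\le C\frac{h^{2a}}{mt^n}\|w\|_4^4\|\phi\|_\infty^2.
\end{equation}

\step3{The two leading terms.}
The statistic $\wh u^1[\psi]$ is unbiased for $u[\psi]$. Since $\psi$ is bounded, its standard deviation is at most $C\|w\|_2h^sm^{-1/2}$.

We estimate $v[\psi]$ by $\wh v_\eta[\psi]$. By \eqref{eq:vvar} and \eqref{eq:eta}, the standard deviation is at most $C\|w\|_4^2h^a\eta^a$. For the bias we need more than \eqref{eq:vbias}. It is a finite sum of components of $\int K_{\eta h}\,\partial^2I-\partial^2I(0)$, where
\[
I(z)=\int\zeta(y)\,\varpi(y)\varpi(y+z)\,|r(y+z)-r(y)|^2\,dy
\]
and $\zeta$ is compactly supported in a chart and smooth at scale $h$. Write $I=I_0+I_1$, where $I_0$ is the same integral with $\varpi$ replaced by $1$.

After expanding the square, both parts are sums of integrals $\int f_1(y)f_2(y+z)\,dy$. Integration by parts lets us divide the $z$-derivatives between $f_1$ and $f_2$. In $I_0$ each factor can take $s$ derivatives. In $I_1$ each can take $s-1$, and one of them contains $\varpi-1$. Thus \eqref{eq:r} and \eqref{eq:uv} give
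\[
|\partial^{2s}I_0|\le C\|w\|_2^2,\qquad|\partial^{a}I_1|\lessapprox h^{3s-a}.
\]
The contribution of $I_0$ to the bias is at most $C\|w\|_2^2(\eta h)^a$. That of $I_1$ is
\[
\lessapprox h^{3s-a}(\eta h)^{a-2}=h^s\eta^{-2}\cdot h^a\eta^a\le h\cdot h^a\eta^a.
\]

\step4{The term $Q$.}
The statistic
\[
\wh Q=2Q(\wh u^1,\wh u^2_\eta)-Q(\wh u^1_\eta,\wh u^2_\eta)
\]
has mean $Q(u,u)-Q(u-u_\eta,u-u_\eta)$. By \eqref{eq:uhat}, Lemma~\ref{lem:var} and \eqref{eq:eta}, its bias and standard deviation are both $\lessapprox h^{2s}\eta^a=h^2\cdot h^a\eta^a$.

\step5{The terms $R$ and $T$.}
Put $t_l=2^{-l}$, and choose $\ell$ with $t_\ell\asymp m^{-1/(n+a)}$. Then $t_\ell^{s-1}\asymp(mt_\ell^n)^{-1/2}$. Quantities with index $t_{-1}$ are understood to be zero. Define
\[
\wh R=\sum_{l=0}^\ell R\big(\wh v_{t_l}-\wh v_{t_{l-1}},\,\wh u^3_{t_{\ell-l}}\big),\qquad
\wh T=\sum_{l=0}^\ell T\big(\wh u^1,\,\wh u^2_{t_l}-\wh u^2_{t_{l-1}},\,\wh u^3_{t_{\ell-l}}\big).
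\]
We have
\[
\E\wh R-R(v,u)=R(v_{t_\ell}-v,u)+\sum_{l=0}^\ell R(v_{t_l}-v_{t_{l-1}},u_{t_{\ell-l}}-u).
\]
Since $t_lt_{\ell-l}=t_\ell$ and $\ell\le C\log m$, this is $\lessapprox h^{a+s}t_\ell^{s-1}$ in absolute value, by \eqref{eq:uhat} and \eqref{eq:vbias}. By Lemma~\ref{lem:var} and \eqref{eq:vvar}, each summand of $\wh R$ has standard deviation $\lessapprox h^{a+s}(mt_\ell^n)^{-1/2}$. The same computation applies to $\wh T$, with the smaller factor $h^{3s}$ in place of $h^{a+s}$. Finally,
\[
h^st_\ell^{s-1}\asymp h\,m^{-\frac a{2n}-\frac a{2(n+a)}}\le h\eta^a.
\]
Both errors are thus $\lessapprox h\cdot h^a\eta^a$.

Every error that carries a logarithm also carries an extra positive power of $h$. Adding the five statistics to $\Phi_0$ therefore estimates \eqref{eq:five} with mean error at most $C\|w\|_4^2\varepsilon_m$.
\end{proof}

\section{Optimality of the rates}\label{sec:low}

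The lower bounds share one setting. Choose $\kappa$ with $\kappa\vol M\ge2$ on $\Mm$. A Poisson process on $M$ of intensity $\kappa m\,d\vol$ has at least $m$ points with probability $1-O(e^{-cm})$, and $m$ of them chosen at random form a uniform sample. It therefore suffices to show that every estimator based on this process errs by the claimed amount with probability at least $c$.

Let $M_*\subset\R^{n+1}\subset\R^d$ be a smooth connected closed hypersurface, with unit normal $\mathbf n$ and scalar second fundamental form $A$. The hypersurface $M_f=\{y+f(y)\mathbf n(y)\}$ has metric perturbation
\begin{equation}\label{eq:gf}
\gamma=-2fA+f^2A^2+df\otimes df.
\end{equation}
Our functions satisfy $\|f\|_{C^s}\le C$ and $\|f\|_{C^1}\to0$, so $M_f\in\Mm$ once $L$ exceeds a constant $L_0$. They are supported in disjoint cubical cells inside a fixed coordinate cube. Under our priors their restrictions to different cells are independent. The pairs consisting of such a restriction and the points over that cell are then independent too.

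The simplest family has $\asymp t^{-n}$ cells of side $t$, with centers $y_i$, and
\begin{equation}\label{eq:bumps}
f=t^s\sum_i\xi_i\varphi_i,\qquad\varphi_i(y)=\varphi\Big(\frac{y-y_i}t\Big),\qquad\xi_i=\pm1.
\end{equation}
Here $\varphi\ge0$ is a fixed nonzero smooth function supported in the ball of radius $1/8$.

\subsection{Harmonic forms}

\begin{theorem}[\bf Lower bound for harmonic forms]\label{thm:lowharm}
Let $1\le k\le n-1$ and $L\ge L_0(n,s)$. Every estimator $\wh\Hh$ satisfies
\[
\sup_{M\in\Mm}\E\err_p(\wh\Hh,M)\ge
\begin{cases}c\,m^{-s/n},&1\le p<\infty,\\ c\,(\log m/m)^{s/n},&p=\infty.\end{cases}
\]
\end{theorem}

\begin{proof}
Take $M_*\cong S^k\times S^{n-k}$ containing an open piece of a round cylinder $S^1\times\R^{n-1}$. Let $\omega_*$ be a harmonic $k$-form of unit norm. A nonzero harmonic form on a connected manifold vanishes on no open set \cite{AKS}. On the cylinder, \eqref{eq:sigma} shows that $\sigma_1(-2A)$ is a nonzero multiple of the involution $2e_1^*\wedge i_{e_1}-1$. We can thus choose a small cube, in isometric coordinates on the cylinder, where $\theta=\sigma_1(-2A)\omega_*$ satisfies $|\theta|\ge c$.

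Use \eqref{eq:bumps} with independent fair signs. Let $\omega_\xi$ be the harmonic form of $M_f$ in the class of $\omega_*$.

\step1{Reduction to one form.}
Represent a basis of $H^{n-k}(M_*)$ by closed forms $\zeta_l$ that vanish on the cube. This is possible by the Poincar\'e lemma. The map $\alpha\mapsto(\int\alpha\wedge\zeta_l)_l$ is bounded on $L^1$ and independent of $\xi$. On $\Hh^k(M_f)$ it is an isomorphism with uniformly bounded inverse. If $\err_p$ is small, it is therefore an isomorphism on $\wh\Hh$ as well. The element $\wh\omega\in\wh\Hh$ with the same integrals as $\omega_*$ then satisfies $\|\wh\omega-\omega_\xi\|_p\le C\err_p$. So it suffices to bound the error of an arbitrary estimator $\wh\omega$ of $\omega_\xi$.

\step2{A bump changes the form outside its support.}
By \eqref{eq:hinf} and \eqref{eq:gf}, uniformly on $M_*$,
\[
\omega_\xi=\omega_*-\sum_i\xi_i\alpha_i+o(t^s),\qquad\alpha_i=t^sE(\varphi_i\theta).
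\]
On the cube the metric is flat, so the Green kernel is the Newton kernel plus a smooth kernel. Applying $dd^*$ gives
\[
e(x,y)=c_n|x-y|^{-n}\big(k-n\,z^*\wedge i_z\big)+O(1),\qquad z=\frac{x-y}{|x-y|},\quad c_n\ne0.
\]
The operator in parentheses has the nonzero eigenvalues $k$ and $k-n$. If the support of $\varphi$ is fixed sufficiently small, it follows that $|\alpha_i|\ge ct^s$ on the annulus $\Omega_i=\{t/4\le|y-y_i|\le t/3\}$. All the $M_f$ coincide on these annuli.

\step3{Empty cells.}
Take $t=h$ if $p<\infty$, and $t=\delta h_*$ with $\delta$ small if $p=\infty$. The cells are independently empty with probability at least $e^{-Cmt^n}$. With probability tending to one, there are at least $cm$ empty cells in the first case and at least one in the second.

Given the data, the signs are independent. Changing a sign changes the volume of its cell by $O(t^{n+s})=o(1/m)$. So in an empty cell each sign has posterior probability at least $1/3$. By Step~2, at each point of the corresponding annulus we have $|\wh\omega-\omega_\xi|\ge ct^s$ with posterior probability at least $1/3$. By Fubini's theorem, with probability at least $c$ this inequality holds on a set of volume at least $c$ in the first case, and on a set of positive volume in the second.
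\end{proof}

\subsection{Eigenvalues}
Fix $k$ and $j$, and write $\lambda=\lambda_j^k$. Hodge eigenvalues can have forced multiplicities, so we cannot assume that $\lambda$ is simple. Give the smooth embeddings of a closed manifold in $\R^{n+1}$ the $C^1$-topology. Call an embedding \emph{regular} if the multiplicity of $\lambda$ is constant near it. Multiplicity is upper semicontinuous, so regular embeddings form an open dense set.

Near a regular embedding, $\lambda$ is the normalized trace of the matrix in Proposition~\ref{prop:eig}. Its variation is thus
\[
\dot\lambda=\int\la\Psi,\dot g\ra\,d\vol
\]
for a smooth symmetric tensor $\Psi$. By analyticity, $\Psi$ depends continuously in $L^1$ on the embedding. It is also bounded in $C^{1/2}$ while the metrics stay in a bounded family. Hence \emph{$\Psi$ converges uniformly along $C^2$-bounded sequences of embeddings that converge in $C^1$ to a regular one.}

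\begin{lemma}[\bf Choice of the base manifold]\label{lem:base}
There is a regular connected hypersurface $M_*$ with $\la\Psi,A\ra\not\equiv0$. If $n\ge2$, it can be chosen to contain an open piece of a hyperplane on which $\Psi$ is nowhere a multiple of the metric.
\end{lemma}

\begin{proof}
Tangential variations preserve $\lambda$, so $\operatorname{div}\Psi=0$. If $\la\Psi,A\ra\equiv0$, then by \eqref{eq:gf} normal variations also preserve $\lambda$ to first order. This is false for dilations. So the first assertion holds for every regular embedding.

Let $n\ge2$. Suppose that $\Psi$ is pointwise a multiple of $g$ for every regular embedding of $S^{n-1}\times S^1$. The multiple is constant because $\operatorname{div}\Psi=0$, and scaling identifies it as $-\lambda/(n\vol)$. Then $\nu=\lambda\vol^{2/n}$ is locally constant on the regular set.

We claim that $\nu$ is locally constant at every embedding $F$. Let $J$ be the set of indices with $\lambda_i^k(F)=\lambda(F)$. In a small convex neighborhood of $F$, the polynomial $\prod_{i\in J}(z-\lambda_i^k\vol^{2/n})$ is analytic along segments, by Proposition~\ref{prop:eig}. Let $F'$ be a regular embedding in this neighborhood. The number $\nu(F')$ is a root near $F'$, hence on the whole segment from $F'$ to $F$. The only root at $F$ is $\nu(F)$, so $\nu(F')=\nu(F)$. Density and continuity prove the claim.

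Now consider the unit tube around a round $(n-1)$-sphere of radius $T\ge2$ in $\R^{n+1}$. Its metric is uniformly comparable to that of $S_T^{n-1}\times S^1$. Eigenforms of the first factor, and their products with the length form of the second, show by \eqref{eq:dod} that $\lambda\le CT^{-2}$. Thus $0<\nu\le CT^{-2/n}$, and $\nu$ is not constant along this path. This is a contradiction.

So some regular embedding has a point at which $\Psi$ is not a multiple of $g$. Write the hypersurface as a graph over the tangent plane there, and cut off the graph function in a ball of radius $\delta\to0$. These modifications are bounded in $C^2$ and converge in $C^1$. The uniform convergence of $\Psi$ completes the proof.
\end{proof}

For finite measures put $\mathrm H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. This quantity is convex and decreases under measurable maps. For probability measures it is subadditive on products, and $\mathrm H$ bounds the total variation distance. The next lemma is proved in Appendix~\ref{app:prob}.

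\begin{lemma}[\bf Symmetric random shifts]\label{lem:shift}
Let $\zeta$ be a random vector with finitely many independent coordinates of density $q^4$, where $0\le q\in C_c^\infty(-1,1)$. Let $u$ be independent of $\zeta$, with the same law as $-u$. Then the laws of $\zeta+u$ and $\zeta$ satisfy $\mathrm H^2\le C\,\E\|u\|_{\ell^1}^4$, where $C$ depends only on $q$.
\end{lemma}

\begin{theorem}[\bf Lower bound for eigenvalues]\label{thm:loweig}
Let $0\le k\le n$, $j\ge1$ and $L\ge L_0(n,s,j)$. Every estimator $\wh\lambda$ satisfies
\[
\sup_{M\in\Mm}\E\big|\wh\lambda-\lambda_j^k(M)\big|\ge c\,\varepsilon_m.
\]
\end{theorem}

\begin{proof}
We use two priors, indexed by $\pm$, as in \cite[Section 2.7.4]{Ts}. Suppose that the two laws of the data are at total variation distance at most $1/4$. Suppose also that $|\lambda-\lambda_\pm|\le\Delta$ with prior probability at least $7/8$, where $|\lambda_+-\lambda_-|\ge4\Delta$. Choosing the $\lambda_\pm$ closer to $\wh\lambda$ gives a test, whose two error probabilities add up to at least $3/4$. Hence $|\wh\lambda-\lambda|\ge\Delta$ with probability at least $1/4$ under one of the priors. Take $M_*$ from Lemma~\ref{lem:base}.

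\step1{The first term of $\varepsilon_m$.}
Use \eqref{eq:bumps} with $t=\delta h$, in a cube where $|\la\Psi,A\ra|\ge c$. Let the signs be independent with mean $\pm\beta$, where $\beta=bt^{n/2}$.

For the moment allow $\xi_i\in[-1,1]$. By \eqref{eq:gf}, $\partial\gamma/\partial\xi_i$ is supported in the $i$-th cell and equals $-2t^s\varphi_iA+O(t^a)$. The tensor $\Psi$ of $M_f$ converges uniformly to that of $M_*$. So all the derivatives $\partial\lambda/\partial\xi_i$ have the same sign and have size $\asymp t^{s+n}$. By monotone coupling, the two prior means of $\lambda$ differ by at least $cbt^{s+n/2}$. By the Efron--Stein inequality, the standard deviations are at most $Ct^{s+n/2}$.

Let $P_1,P_{-1}$ be the laws of the data in one cell given its sign. Both give the empty configuration probability $1-O(\delta^n)$. The two mixtures in this cell therefore satisfy
\[
\mathrm H^2\le\beta^2\int\frac{(dP_1-dP_{-1})^2}{dP_1+dP_{-1}}\le C\beta^2\delta^n.
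\]
The sum over the cells is at most $Cb^2\delta^n$. Choose $b$ large and then $\delta$ small. Chebyshev's inequality gives $\Delta\asymp h^sm^{-1/2}$.

By \eqref{eq:elbow}, this proves the theorem for $n\le5$. From now on let $n\ge6$.

\step2{Two priors with the same one-point laws.}
On the planar piece of $M_*$, choose orthonormal coordinates and a cube in which $\Psi_{23}\ge c$. Place $\asymp m$ cells $y_i+h[-3,3]^n$ in the cube. In the model cell write
\[
x=(\varrho\cos\vartheta,\varrho\sin\vartheta,x_3,\dots,x_n),\qquad\bar x=(\varrho,x_3,\dots,x_n)\in\R^{n-1}.
\]
Fix a nonzero smooth $\phi(\bar x)\ge0$ supported in $\{1<\varrho<2,\ |x_l|<1\text{ for }l\ge3\}$, and let $O=\{\phi>0\}$. Put $\epsilon=\delta\eta$, with $\delta$ small.

We use two independent random functions. The first is
\[
V(\bar x)=\sum_\alpha10^{-|\alpha|}\zeta_\alpha\bar x^\alpha,
\]
where $\alpha$ runs over all multi-indices and the $\zeta_\alpha$ are as in Lemma~\ref{lem:shift}.

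For the second, take a unit Poisson process on $\R\times(\R/2\pi\epsilon^{-1}\mathbb Z)\times\R^{n-2}$. Delete every point that has another point within distance $2$. At each remaining point place a fixed smooth radial bump of radius $1$, with an independent fair sign. Call the sum $W$. It is bounded in $C^s$, and its $1$-jets at points with mutual distances greater than $7$ are independent. Its law is invariant under translations, coordinate reflections and $W\mapsto-W$. Consequently $W,\partial_1W,\dots,\partial_nW$ are centered and uncorrelated at each point. The number $\varsigma=\E(\partial_3W)^2$ is positive and independent of small $\epsilon$.

Define
\begin{gather*}
W_\pm(x)=W\big(\epsilon^{-1}(\varrho,\vartheta,x_3\pm\sin\vartheta,x_4,\dots,x_n)\big),\\
F_\pm=\phi\,(V+\epsilon^sW_\pm),\qquad f(y_i+hx)=h^sF_\pm(x),
\end{gather*}
with independent copies in different cells. Then $\|f\|_{C^s}\le C$. Since $\phi$ and $V$ do not depend on $\vartheta$,
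\begin{equation}\label{eq:dtheta}
\partial_\vartheta F_\pm=\phi\,\epsilon^{s-1}(\partial_2W\pm\cos\vartheta\,\partial_3W).
\end{equation}
Reflect $W$ in its second coordinate. This shows that, given $V$, at each point $x$
\begin{equation}\label{eq:law}
(F_+,\partial_{\bar x}F_+,\partial_\vartheta F_+)\quad\text{has the law of}\quad(F_-,\partial_{\bar x}F_-,-\partial_\vartheta F_-).
\end{equation}
In particular, the height and the area element $\Jj=(1+h^a|\nabla F_\pm|^2)^{1/2}$ have the same joint conditional law for both signs.

In the model cell the observed process has intensity $\kappa\Jj\,dx$. As priors we take the laws of $F_\pm$, weighted in each cell by $\exp(\kappa\int_O\Jj)$ and normalized. The normalized weight is $1+O(h^a)$.

\step3{The priors separate the eigenvalue.}
Here $A=0$, so \eqref{eq:gf} gives
\[
\lambda(M_f)=\lambda(M_*)+\int\Psi(\nabla f,\nabla f)+O(h^{2a}).
\]
The integral is a sum of $\asymp m$ independent terms of size $O(h^{a+n})$. Its standard deviation is $O(h^am^{-1/2})$, and the weights change its mean by $O(h^{2a})$. All these errors are $o(h^a\epsilon^a)$.

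Put $e_\vartheta=(-\sin\vartheta,\cos\vartheta,0,\dots,0)$. For the unweighted laws, \eqref{eq:dtheta} and \eqref{eq:law} give, at each point,
\[
\E\Psi(\nabla F_+,\nabla F_+)-\E\Psi(\nabla F_-,\nabla F_-)=4\varsigma\epsilon^a\phi^2\varrho^{-1}\cos\vartheta\ \Psi(e_\vartheta,e_3).
\]
The integral over the model cell is $4\pi\varsigma\epsilon^a(\Psi_{23}(y_i)+O(h))\int\phi^2d\bar x$. Summing over the cells, we may take $\Delta\asymp h^a\epsilon^a$.

\step4{The data do not separate the priors.}
Only points over $O$ carry information. The weight cancels the exponential in the Poisson likelihood. So the law of the data in one cell is the normalization of a measure $\widetilde P_\pm$ whose part with $N$ points is
\[
\frac{\kappa^N}{N!}\,dx^1\cdots dx^N\,\nu_\pm^x,\qquad
\nu_\pm^x=\E\Big[\prod_i\Jj(x^i)\ \delta_{(F_\pm(x^1),\dots,F_\pm(x^N))}\Big].
\]
The expectation here is unweighted. Both measures have mass at least $1$, so normalization at most doubles their Hellinger distance.

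Suppose first that no two points are within $C\epsilon$ of each other. Given $V$, the pairs $(F_\pm(x^i),\Jj(x^i))$ are then independent. Hence $\nu_+^x=\nu_-^x$ by \eqref{eq:law}.

For the remaining configurations, we compare both measures with the law of $(\phi V(\bar x^i))_i$. Removing the factor $\prod\Jj(x^i)$ costs at most $C^Nh^{2a}$ in $\mathrm H^2$. For almost every configuration the $\bar x^i$ are distinct, and the polynomial
\[
\epsilon^s\sum_iW_\pm(x^i)\prod_{l\ne i}\frac{\la\bar x-\bar x^l,\bar x^i-\bar x^l\ra}{|\bar x^i-\bar x^l|^2}
\]
agrees with $\epsilon^sW_\pm$ at the $N$ points. On the observations, adding $\epsilon^sW_\pm$ thus has the same effect as shifting finitely many coefficients $\zeta_\alpha$ by a vector $u$. This vector is symmetric and independent of $\zeta$, and
\[
\|u\|_{\ell^1}\le C^N\epsilon^s\sum_i\prod_{l\ne i}|\bar x^i-\bar x^l|^{-1}.
\]
Lemma~\ref{lem:shift} gives
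\[
\mathrm H^2(\nu_+^x,\nu_-^x)\le C^N\Big(h^{2a}+\epsilon^{4s}\sum_i\prod_{l\ne i}|\bar x^i-\bar x^l|^{-4}\Big).
\]

Since $n-1>4$, the integral of $|\bar x^i-\bar x|^{-4}$ over $x\in O$ is bounded. Its integral over the part of $O$ in any ball of radius $C\epsilon$ is $O(\epsilon^{n-4})$. For each $i$ and each possible close pair, integrate first over a member of the pair other than $x^i$. Summing over $N$ gives
\[
\mathrm H^2(\widetilde P_+,\widetilde P_-)\le\sum_{N\ge2}\frac{C^N}{N!}\big(h^{2a}\epsilon^n+\epsilon^{4s+n-4}\big)\le C\epsilon^{n+2a}=\frac{C\delta^{n+2a}}m,
\]
because $h\le\epsilon$ for large $m$. There are $O(m)$ cells, so for small $\delta$ the total variation distance is at most $1/4$. With Step~3, this gives the second term $h^a\eta^a$ of $\varepsilon_m$.
\end{proof}

\section{Conclusion and final remarks}\label{sec:fin}

Theorems~\ref{thm:harm}, \ref{thm:eig}, \ref{thm:lowharm} and~\ref{thm:loweig} determine, up to constants, how accurately a uniform point cloud reveals the Hodge eigenvalues and the harmonic forms of intermediate degree. That the topology alone can be recovered with high probability has long been known \cite{NSW}. The contribution here concerns the quantities that depend on the metric.

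\begin{remark}[\bf Comparison with the discrete norm of L\^e]
In \cite{Le}, an empirical harmonic form is compared at the sample points with the projection of $\omega$ onto an estimated tangent space. Take $T_y\wh M$ as the estimated tangent space at $x=y+r(y)$. The component of $dr$ tangent to $M$ is $O(|r|+|dr|^2)$. So this projection differs by $O(h_*^s)$ from the pullback of $\omega$ to $\wh M$. Theorem~\ref{thm:harm}(3) then bounds the corresponding discrepancy by $C(\log m/m)^{s/n}$ at every sample point.
\end{remark}

\begin{remark}[\bf Nonuniform sampling]
The proof of Proposition~\ref{prop:rec} uses only that balls of radius $t\le1$ have probability at least $ct^n$. Hence Theorem~\ref{thm:harm}(1),(2) and Corollary~\ref{cor:ring} hold for any unknown density bounded below. The bias corrections do use uniform sampling.
\end{remark}

\begin{remark}[\bf What is not proved]
We prove no upper bound for the kernel operator of \cite{Le} or for its Nystr\"om extensions. Our estimators use $s$ and $L$, require solving elliptic problems on $\wh M$, and are not designed for speed. Noisy samples and $C^2$-submanifolds are not treated. We do not claim that Theorem~\ref{thm:harm} is sharp in degrees $0$ and $n$, where harmonic forms are parallel.
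\end{remark}

\appendix

\section{Proof of Proposition \ref{prop:rec}}\label{app:rec}

\step1{A reference manifold.}
The members of $\Mm$ have reach at least $c$, and each is a $C^2$-limit of smooth submanifolds. For each $\delta>0$ there is therefore a finite list of smooth submanifolds, with reach bounded below independently of $\delta$, such that every $M\in\Mm$ is within Hausdorff distance $\delta$ of the list.

If a member $M_0$ of the list is within $3\delta$ of $M$, the reach bounds imply that tangent spaces at nearby points make an angle $O(\sqrt\delta)$. Fix $\delta$ small. Then the nearest-point projection $\pi_0:M\to M_0$ is a diffeomorphism. Its inverse $F:M_0\to\R^d$ is uniformly bi-Lipschitz. By the inverse function theorem, $\|F\|_{W^{s,\infty}}\le L_1$, where $L_1$ depends only on the class and the list.

Choose the member $M_0$ closest to $S^0$. If $S^0$ is $\delta$-dense in $M$, then $M_0$ is within $3\delta$ of $M$.

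\step2{Interpolation and smoothing.}
Consider the maps $F':M_0\to\R^d$ with $\|F'\|_{W^{s,\infty}}\le L_1$ and $F'(\pi_0x)=x$ for all $x\in S^0$. They form a convex compact subset of $C^0$ containing $F$. Let $F'$ be its element of least $L^2$-norm. With a fixed partition of unity and convolution in charts, put
\[
F_0=\sum_\alpha\chi_\alpha(K_h*F'),\qquad\wh M=F_0(M_0).
\]
The moment conditions on $K$ give
\begin{equation}\label{eq:moll}
\begin{aligned}
|\partial^l(F_0-F')|&\le Ch^{s-l}&&(l\le s),\\
|\partial^lF_0|&\le C_l\max(1,h^{s-l})&&(l\ge0).
\end{aligned}
\end{equation}

\step3{The local sampling scale.}
Fix a small $c_0$. For $x\in M$ let $\rho(x)$ be the least $t\in\{h,2h,4h,\dots\}$ such that every point of $M\cap B_t(x)$ is within $c_0t$ of $S^0$. Always $\rho\le C$. The set $M\cap B_t(x)$ is covered by boundedly many balls of radius $c_0t/2$ centered on $M$. Hence $\mathbb P(\rho(x)>t)\le Ce^{-cmt^n}$, and
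\begin{equation}\label{eq:mom}
\E\rho(x)^p\le C_ph^p\qquad(p<\infty).
\end{equation}
A covering of all of $M$ shows that, for any fixed $\delta'>0$, we have $\sup\rho\le\delta'$ with probability at least $1-Ce^{-cm}$. It also shows that $\Gg=\{\sup\rho\le C_1h_*\}$ has probability at least $1-m^{-2s}$ if $C_1$ is large.

Assume that $\sup\rho\le\delta'$, with $\delta'$ small. Write $\rho=\rho(x)$, and let $P$ be the Taylor polynomial of degree $s-1$ of $F-F'$ at $\pi_0x$. Since $F-F'$ vanishes on $\pi_0(S^0)$, we have $|P|\le C\rho^s$ on a set that is $Cc_0\rho$-dense in a coordinate ball of radius $c\rho$. On that ball $\sup|\partial P|\le C\rho^{-1}\sup|P|$. For small $c_0$ it follows that $\sup|P|\le C\rho^s$, and then $|\partial^lP|\le C\rho^{s-l}$. With \eqref{eq:moll}, we get
\begin{equation}\label{eq:FF}
|\partial^l(F-F_0)(\pi_0x)|\le C\rho(x)^{s-l}\qquad(0\le l\le s).
\end{equation}
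For $l=s$ this is the norm bound and holds almost everywhere.

\step4{The normal graph.}
By \eqref{eq:FF} and \eqref{eq:moll}, $F_0$ is $C^1$-close to $F$ and bounded in $C^3$. So it is a uniformly bi-Lipschitz embedding, and $\wh M$ has reach at least $c$ by Federer's criterion \cite[Theorem 4.18]{Fe}. The assertions on $g_0$ and $B$ follow from \eqref{eq:moll}. Inverting the normal exponential map shows that, on a tube of fixed width, $d\pi$ is bounded in $C^1$ and smooth at scale $h$.

The map $\Theta=F_0^{-1}\circ\pi\circ F$ is $C^1$-close to the identity of $M_0$, and hence is a diffeomorphism. This proves (a). By the chain rule, the derivatives of $\Theta$ and $\Theta^{-1}$ of order $1\le l\le s$ are $O(h^{1-l})$. Since $z-\pi(z)$ vanishes on $\wh M$,
\[
r\circ F_0\circ\Theta=F-\pi\circ F=\int_0^1(I-d\pi)_{F_0+t(F-F_0)}\,(F-F_0)\,dt.
\]
Differentiate this identity, use \eqref{eq:FF} and $\rho\ge h$, and compose with $\Theta^{-1}$. At $y=\pi(x)$ we obtain
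\[
|\partial^lr|\le C\rho(x)^sh^{-l}\quad(0\le l\le s),\qquad|\partial r|\le C\rho(x)^{s-1}.
\]
Set $w(y)=(\rho(x)/h)^s$. Assertion (b) follows from the definition of $\Gg$ and from \eqref{eq:mom}, integrated over $M$. \qed

\section{Proofs of Lemmas \ref{lem:var} and \ref{lem:shift}}\label{app:prob}

\begin{proof}[Proof of Lemma \ref{lem:var}]
The formula for the mean follows from independence. The centered statistic is
\[
\sum_lT(\E X_1,\dots,\E X_{l-1},X_l-\E X_l,X_{l+1},\dots,X_i).
\]
Let $\psi_l$ be the $L^2$-density of the $l$-th summand as a functional of its $l$-th argument. Conditioning on $X_{l+1},\dots,X_i$ bounds the second moment of this summand by $A_l^2q_l^2m^{-1}\E\|\psi_l\|_2^2$.

The density $\psi_l$ is linear in each later field. So $\E\|\psi_l\|_2^2$ depends only on the second moments of those fields. We may replace them, one at a time, by independent centered Gaussian fields $\Gamma_{l'}$ with the same second moments. These exist because the $X_{l'}$ are bounded random elements of a Sobolev Hilbert space embedded in $C^0$. Gaussian moment comparison gives
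\[
\E\|\Gamma_{l'}\|_6^2\le C\sup_y\E|\Gamma_{l'}(y)|^2\le CA_{l'}^2q_{l'}^2.
\]
Since $\frac12+\frac16+\frac16<1$, admissibility yields $\E\|\psi_l\|_2^2\le C\prod_{l'\ne l}A_{l'}^2q_{l'}^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
By convexity it suffices to treat a fixed vector $u$ multiplied by a fair sign. Put $\Xi(z)=\prod_\alpha q(z_\alpha)$ and $\Xi_\pm=\Xi(\cdot\pm u)$. Pointwise, with $0/0=0$,
\[
0\le\Big(\frac{\Xi_+^4+\Xi_-^4}2\Big)^{1/2}-\frac{\Xi_+^2+\Xi_-^2}2\le\frac{(\Xi_+^2-\Xi_-^2)^2}{4(\Xi_+^2+\Xi_-^2)}\le\frac12(\Xi_+-\Xi_-)^2.
\]
Therefore
\[
\mathrm H\le\tfrac12\|\Xi_+-\Xi_-\|_4^2+\big\|\tfrac12(\Xi_+^2+\Xi_-^2)-\Xi^2\big\|_2
\le2\|\partial_u\Xi\|_4^2+\tfrac12\|\partial_u^2(\Xi^2)\|_2.
\]
Because $\|q\|_4=1$, the norms $\|\partial_\alpha\Xi\|_4$ and $\|\partial_\alpha\partial_\beta(\Xi^2)\|_2$ are bounded independently of the number of coordinates. Thus $\mathrm H\le C\|u\|_{\ell^1}^2$.
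\end{proof}

\end{document}
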